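\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcT}{\mathcal T}

\title{A sharp uniqueness criterion and exact multiplicity for indefinite Minkowski-curvature problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent counterexamples to the DEG1 challenge show that a
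Minkowski-curvature equation can have several positive solutions although
its weight changes sign only once. We determine when uniqueness holds for
\[
(\phi(u'))'+a(t)g(u)=0,\qquad u'(0)=u'(T)=0.
\]
The weight is positive and nonincreasing on a first interval, and is an
arbitrary nonpositive integrable function on the rest. We give a criterion
on $\phi$ and $g$ that is necessary and sufficient, up to the strictness of
a monotonicity condition. For the Minkowski operator, uniqueness holds for
all these weights if and only if $g$ is concave or log-convex. For
$g(u)=e^{u^p}-1$, it holds whenever $\int a^-$ is at most an explicit
optimal constant, while in general the number of solutions is unbounded.
For $g(u)=\lambda u^p$, every $p>1$ and every two-step weight with negative
mean, we prove that the number of positive solutions is successively $0$,
$1$ and $2$ as $\lambda$ increases.
\end{abstract}

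{\small\bfseries MR(2020)\quad 34B18, 34B15, 34C23, 34C25.}

\section{Introduction and main results}\label{sec:intro}

The DEG1 challenge \cite{DEG1} concerns the equation
\begin{equation}\label{eq:deg1}
\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'+a(t)\bigl(e^{u^p}-1\bigr)=0,
\qquad p>1,
\end{equation}
with Neumann or periodic conditions and a step weight of negative mean
that changes sign once. Positive solutions exist by a theorem of Boscaggin,
Feltrin, and Zanolin \cite{BFZ2023}, and the question was whether there is
only one. Xiao \cite{Xiao} answered it in the negative for $p=2$, by finding
the exact number of solutions for an open set of short two-step weights.
Further conditions under which two-step weights give three solutions are
in \cite{Xiao2}.

The challenge is a test case of a problem raised in \cite{BFZ2021}: for
which operators, nonlinearities and weights with one sign change is the
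solution unique? We study it for
\begin{equation}\label{eq:problem}
(\phi(u'))'+a(t)g(u)=0\quad(0<t<T),\qquad u'(0)=u'(T)=0.
\end{equation}
Here $g\in C^1(J)$ satisfies $g>0$ and $g'>0$ on an open interval $J$. The
map $\phi$ is an odd increasing homeomorphism of a symmetric open interval
onto $(-v_0,v_0)$, with $0<v_0\le\infty$. We assume that $\psi=\phi^{-1}$ is
of class $C^1$ on $(0,v_0)$ and that $v\psi'(v)$ is bounded near $0$. This
includes the Minkowski and Euclidean curvature operators and the
$m$-Laplacian. A solution is a function $u\in C^1([0,T])$ with values in
$J$ such that $\phi(u')$ is absolutely continuous and \eqref{eq:problem}
holds almost everywhere. Positive solutions correspond to $J=(0,\infty)$.

We write $a\in\mcA$ if $a\in L^1(0,T)$ for some $T>0$ and there is
$\tau\in(0,T)$ such that
\begin{equation}\label{eq:class}
a\text{ is positive and nonincreasing on }(0,\tau),\qquad
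a\le0\text{ on }(\tau,T).
\end{equation}
Nothing is assumed about the shape of the negative part $a^-$. A two-step
weight is a positive constant on $(0,\tau)$ and a negative constant on
$(\tau,T)$.

For the linear operator, uniqueness with a concave nonlinearity goes back
to Bandle, Pozio, and Tesei \cite{BPT} and to Brown and Hess \cite{BH}. In
the superlinear case, \cite[Theorems~1.1 and~1.2]{BFZ2021} gives uniqueness
for the $m$-Laplacian with a pure power and a two-step weight. Cagnetta
\cite{Cagnetta} proved a further uniqueness theorem for this operator with
two-step weights. He also found numerically three solutions for a weight
with one sign change whose positive part has two humps, which indicates
that a hypothesis such as \eqref{eq:class} is needed. For the Minkowski
operator with $g(u)=\lambda u^p$, Boscaggin and Feltrin
\cite{BF2020,BFPeriodic} obtained at least two positive solutions for large
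$\lambda$, and none for small $\lambda$ in the periodic case. Related
results appear in \cite{MSZ} and, in higher dimensions, in \cite{Ziegele}.
These are lower bounds for the number of solutions. Indefinite problems for
the Euclidean curvature operator are studied in \cite{LOR}.

Our starting point is that, for $a\in\mcA$, any two solutions are ordered.
The quotient $y=-\phi(u')/g(u)$ satisfies a first-order equation whose
nonlinear term is $y\,\mcN(u,y)$, where
\begin{equation}\label{eq:N}
\mcN(s,y)=\ell(s)\,\psi\bigl(yg(s)\bigr),\qquad \ell=g'/g.
\end{equation}
Ordered solutions cannot coexist if $\mcN$ is strictly monotone in $s$.
Conversely, $\mcN$ is the limit of the reduced shooting functions of
suitable short step weights, so a failure of monotonicity produces several
solutions. For $0<Y\le\infty$, put
\begin{gather*}
\mcP_Y=\{(s,s',y): s,s'\in J,\ s<s',\ 0<y<Y,\ yg(s')<v_0\},\\
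\Delta(s,s',y)=\mcN(s',y)-\mcN(s,y).
\end{gather*}
The set $\mcP_Y$ is path-connected.

\begin{theorem}\label{thm:criterion}
Let $0<Y\le\infty$.
\begin{enumerate}
\item[(i)] If $\Delta$ has no zero in $\mcP_Y$, then \eqref{eq:problem} has
at most one solution for every $a\in\mcA$ with $\norm{a^-}_{L^1}\le Y$.
\item[(ii)] If $\Delta$ takes both signs in $\mcP_Y$, then
\eqref{eq:problem} has at least two solutions for some nonincreasing step
weight $a\in\mcA$ with $\norm{a^-}_{L^1}<Y$.
\end{enumerate}
\end{theorem}

The only case left undecided is that in which $\Delta$ vanishes without
changing sign. For the two curvature operators and $Y=\infty$, this case
does not occur.

\begin{corollary}\label{cor:operators}
\leavevmode
\begin{enumerate}
\item[(i)] For $\phi(r)=r/\sqrt{1-r^2}$, the following are equivalent:
there is at most one solution for every $a\in\mcA$; there is at most one
solution for every two-step weight; $g$ is concave or log-convex on $J$.
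\item[(ii)] For $\phi(r)=r/\sqrt{1+r^2}$, there is at most one solution for
every $a\in\mcA$ if and only if $g$ is convex.
\item[(iii)] For $\phi(r)=|r|^{m-2}r$ with $m>1$, there is at most one
solution for every $a\in\mcA$ if $g^{1/(m-1)}$ is strictly convex or
strictly concave. If it is neither convex nor concave, some two-step weight
gives two solutions.
\end{enumerate}
\end{corollary}

In particular, the Neumann problem for $u''+a(t)g(u)=0$ has at most one
solution for every strictly convex $g$ and every $a\in\mcA$. For the
Minkowski operator, uniqueness always holds with $g(u)=e^{u^p}$, and it
fails for some two-step weight as soon as $g(u)/u\to0$ at zero.

For equation \eqref{eq:deg1}, the criterion shows how far the expected
uniqueness is true. Let $\vartheta=1-1/p$, let $x_p$ be the positive root of
$\vartheta(e^x-1)=x$, and define $m_p>0$ by
\begin{equation}\label{eq:mp}
m_p^2=\min_{0<x<x_p}
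\frac{x+\vartheta}{(e^x-1)\bigl(x-\vartheta(e^x-1)\bigr)}.
\end{equation}
For example, $m_2\approx2.36$.

\begin{theorem}\label{thm:deg1}
Let $p>1$ and consider \eqref{eq:deg1} with Neumann conditions.
\begin{enumerate}
\item[(i)] If $a\in\mcA$ and $\norm{a^-}_{L^1}\le m_p$, there is at most one
positive solution. There is exactly one if, in addition, $a$ is bounded and
has negative mean.
\item[(ii)] For every $Y>m_p$, there are at least three positive solutions
for some nonincreasing step weight $a\in\mcA$ with $\norm{a^-}_{L^1}<Y$.
\item[(iii)] For every $n$, there are at least $2n$ positive solutions for
some step weight $a\in\mcA$ that is constant on $(0,\tau)$ and negative on
$(\tau,T)$. The same holds with $u^p$ in place of $e^{u^p}-1$.
\end{enumerate}
\end{theorem}

For the power nonlinearity and two steps, we obtain the whole bifurcation
diagram, without any restriction on the exponent or on the sizes of the
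steps.

\begin{theorem}\label{thm:power}
Let $p>1$. Let $a=a_+$ on $(0,\tau)$ and $a=-a_-$ on $(\tau,T)$, where
$0<a_+\tau<a_-(T-\tau)$. There is $\lambda_*>0$ such that the number of
positive solutions of
\begin{equation}\label{eq:power}
\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'+\lambda a(t)u^p=0,
\qquad u'(0)=u'(T)=0,
\end{equation}
is exactly
\[
0\ \text{ for }0<\lambda<\lambda_*,\qquad
1\ \text{ for }\lambda=\lambda_*,\qquad
2\ \text{ for }\lambda>\lambda_*.
\]
The solutions form one curve, along which $\lambda$ has a single critical
point, a nondegenerate minimum. For $\lambda>\lambda_*$ the two solutions
are strictly ordered.
\end{theorem}

By Proposition~\ref{prop:periodic}, all these results also hold for
$2T$-periodic solutions when $a$ is extended to an even $2T$-periodic
function. Every periodic two-step weight has this form after a translation.
We do not determine the exact number of solutions of \eqref{eq:deg1} for
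every two-step weight. The constant $m_p$ is optimal among nonincreasing
step weights, and it may be larger if only two steps are allowed.

Section~\ref{sec:order} establishes the ordering of solutions.
Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion} and its
consequences, including a radial version in any dimension.
Section~\ref{sec:power} proves Theorem~\ref{thm:power}.

\section{The ordering of solutions}\label{sec:order}

In this section $a\in\mcA$. Let $G$ be a primitive of $g$ and let
$K(v)=\int_0^v\psi$, an even function that increases on $[0,v_0)$. In terms
of the flux $v=-\phi(u')$, the equation reads
\begin{equation}\label{eq:system}
u'=-\psi(v),\qquad v'=a(t)g(u).
\end{equation}
Along a solution of \eqref{eq:problem}, $v$ increases from $0$ on $[0,\tau]$
and is nonincreasing on $[\tau,T]$, with $v(T)=0$. Hence
\begin{equation}\label{eq:vsign}
v>0\ \text{ on }(0,\tau],\qquad v\ge0\ \text{ on }[0,T].
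\end{equation}
The assumption on $\psi$ gives, for each $\bar v<v_0$, a constant $C$ with
\begin{equation}\label{eq:loglip}
|\psi(v)-\psi(\tilde v)|\le C\,|\log(v/\tilde v)|
\qquad(0<v,\tilde v\le\bar v).
\end{equation}

\begin{lemma}\label{lem:cauchy}
Two solutions of \eqref{eq:system} on $[0,T]$ that agree at one point
coincide.
\end{lemma}

\begin{proof}
It suffices to prove local uniqueness on each side of a point $t_0$. If
$v(t_0)\ne0$, then $\psi$ is Lipschitz near $v(t_0)$ and Gronwall's lemma
applies. If $v(t_0)=0$, take a short interval with endpoint $t_0$ on which
$a$ does not change sign, and let $\delta$ be the maximum of $|u_1-u_2|$ on
it. Since $v_i(t)=\int_{t_0}^ta\,g(u_i)$, the numbers $v_1(t)$ and $v_2(t)$
either both vanish, or have the same sign and satisfy
$|\log(v_1/v_2)|\le C\delta$. By \eqref{eq:loglip},
$|u_1'-u_2'|\le C'\delta$. This forces $\delta=0$ if the interval is short
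enough.
\end{proof}

The next lemma is an energy comparison, in the spirit of the monotone
separation argument of Peletier and Serrin \cite{PS}.

\begin{lemma}\label{lem:crossing}
Let $(u_1,v_1)$ and $(u_2,v_2)$ solve \eqref{eq:system} on $[t_0,T]$, with
\[
u_1(t_0)=u_2(t_0),\qquad v_2(t_0)>v_1(t_0),\qquad v_2(t_0)\ge|v_1(t_0)|.
\]
Then $v_2>v_1$ on $[t_0,T]$ and $u_2<u_1$ on $(t_0,T]$.
\end{lemma}

\begin{proof}
Suppose that $v_2-v_1$ has a first zero $t_1>t_0$. Then $u_2<u_1$ on
$(t_0,t_1]$. If $t_1>\tau$, we have
$(v_2-v_1)'=a\,(g(u_2)-g(u_1))\ge0$ just before $t_1$, which is impossible.
So $t_1\le\tau$.

The function $F=G(u_1)-G(u_2)$ vanishes at $t_0$ and is positive on
$(t_0,t_1]$. By \eqref{eq:system}, $(K(v_2)-K(v_1))'=aF'$. Since
$K(v_2)\ge K(v_1)$ at $t_0$, with equality at $t_1$, we get
$\int_{t_0}^{t_1}aF'\dd t\le0$. On the other hand, for each $\sigma>0$ the
set $\{t\in(t_0,t_1):a(t)>\sigma\}$ is an interval with endpoints $t_0$ and
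$t_\sigma$, and $t_\sigma>t_0$ for small $\sigma$. Fubini's theorem gives
\[
\int_{t_0}^{t_1}aF'\dd t=\int_0^\infty F(t_\sigma)\dd\sigma>0,
\]
a contradiction. Thus $v_2>v_1$ throughout, and $u_1-u_2$ is strictly
increasing.
\end{proof}

\begin{proposition}\label{prop:order}
Any two distinct solutions of \eqref{eq:problem} are strictly ordered on
$[0,T]$.
\end{proposition}

\begin{proof}
Suppose that $u_1(t_0)=u_2(t_0)$. By Lemma~\ref{lem:cauchy} and
\eqref{eq:vsign}, we may label the solutions so that
$v_2(t_0)>v_1(t_0)\ge0$. Lemma~\ref{lem:crossing} then gives
$v_2(T)>v_1(T)$, contrary to the boundary condition.
\end{proof}

\begin{proposition}\label{prop:periodic}
Extend $a$ to an even $2T$-periodic function. The $2T$-periodic solutions
of the equation are exactly the even periodic extensions of the solutions
of \eqref{eq:problem}.
\end{proposition}

\begin{proof}
If $u$ is a periodic solution, so is $\bar u(t)=u(-t)$. The two functions
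agree at $0$ and at $T$, and their fluxes at $0$ are opposite. If these
fluxes were nonzero, Lemma~\ref{lem:crossing} would give
$u(T)\ne\bar u(T)$. Hence they vanish, and $u=\bar u$ by
Lemma~\ref{lem:cauchy}. Thus $u'(0)=u'(T)=0$. The converse holds because
$\phi$ is odd.
\end{proof}

For two-step weights, Proposition~\ref{prop:periodic} is contained in
\cite[Section~2.2]{BFZ2021}.

\section{Proof of the uniqueness criterion}\label{sec:criterion}

\subsection{Uniqueness}

Division of the equation by $g(u)$ is the usual way to derive the mean
value condition; see \cite[Remark~2.1]{BFZ2021}. We use it to compare two
ordered solutions.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(i)]
For a solution $u$, the function $y=v/g(u)\ge0$ satisfies
\begin{equation}\label{eq:riccati}
y'=a(t)+y\,\mcN(u,y),\qquad y(0)=y(T)=0,
\end{equation}
where $\mcN(s,0)=0$. Integration over $(t,T)$ shows that, wherever $y(t)>0$,
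\begin{equation}\label{eq:ybound}
y(t)<-\int_t^Ta\le\norm{a^-}_{L^1}\le Y.
\end{equation}
Suppose that there are two solutions. By Proposition~\ref{prop:order} we may
assume that $u_1<u_2$. Note that $y_2g(u_1)\le v_2<v_0$. The difference
$w=y_2-y_1$ therefore satisfies
\begin{equation}\label{eq:w}
w'=\kappa(t)w+f(t),\qquad f=y_2\,\Delta(u_1,u_2,y_2),
\end{equation}
where $\kappa$ is a difference quotient of $y\mapsto y\,\mcN(u_1,y)$. The
derivative of this function is $\ell(u_1)(\psi(v)+v\psi'(v))$ with
$v=yg(u_1)$, so $\kappa$ is bounded.

Since $\mcP_Y$ is connected, $\Delta$ has a constant sign on it. By
\eqref{eq:ybound}, $(u_1,u_2,y_2)\in\mcP_Y$ wherever $y_2>0$. Hence $f$ does
not change sign, and by \eqref{eq:vsign} it is nonzero on $(0,\tau]$. But
$w(0)=w(T)=0$ and \eqref{eq:w} give
\[
\int_0^Tf(t)\exp\Bigl(-\int_0^t\kappa\Bigr)\dd t=0,
\]
a contradiction.
\end{proof}

\subsection{Nonuniqueness}

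\subsubsection{An expansion on short intervals}

We adapt the expansion of \cite[Section~3.1]{Xiao} to weights with many
steps. By a \emph{profile} we mean a continuous piecewise affine function
$B$ on an interval $[0,x_1]$ that increases strictly and concavely from $0$
to $1$, and then decreases strictly to $0$. With $b=B'$, define
\begin{gather}
a_{L,\mu,h}(t)=\frac Lh\bigl(b^+(t/h)-\mu\,b^-(t/h)\bigr),
\qquad 0<t<hx_1,\label{eq:short}\\
W_B(k)=\int_0^{x_1}B\,\psi(kB)\dd x,\qquad
\mcN_B(s,L)=\ell(s)\,W_B\bigl(Lg(s)\bigr).\notag
\end{gather}
For $L,\mu,h>0$, formula \eqref{eq:short} gives a step weight in $\mcA$ whose
negative part has integral $\mu L$. It is nonincreasing if $B$ is concave,
and it has two steps if $B$ is the tent $1-|x-1|$ on $[0,2]$.

\begin{lemma}\label{lem:expansion}
Let $B$ be a profile and let $\mathcal K$ be a compact subset of
$\{(s,L)\in J\times(0,\infty):Lg(s)<v_0\}$. For all small $h>0$ there is a
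continuous function $\mu_h$ on $\mathcal K$ such that \eqref{eq:problem},
with weight $a_{L,\mu_h(s,L),h}$, has a solution with $u(0)=s$. Moreover,
\begin{equation}\label{eq:expansion}
\mu_h(s,L)=1+h\,\mcN_B(s,L)+o(h)
\qquad\text{uniformly on }\mathcal K.
\end{equation}
\end{lemma}

\begin{proof}
For $U\in C([0,x_1])$ with $\norm{U-s}_\infty\le\eta$, where $\eta$ is small,
put
\[
\mu[U]=\frac{\int b^+g(U)}{\int b^-g(U)},\qquad
V[U](x)=L\int_0^x\bigl(b^+-\mu[U]b^-\bigr)g(U).
\]
Then $V[U]$ vanishes at both endpoints. Where $B$ increases, $V[U]/(LB)$ is
a weighted average of $g(U)$. Where $B$ decreases, it is $\mu[U]$ times such
an average, as one sees by integrating from $x_1$. Thus $\log(V[U]/B)$ is a
Lipschitz function of $U$ in the uniform norm, and it equals $\log(Lg(s))$
at $U\equiv s$.

For small $\eta$, it follows that $V[U]$ stays below a constant smaller than
$v_0$. By \eqref{eq:loglip}, $\psi(V[U])$ is Lipschitz in $U$, uniformly on
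$\mathcal K$. Hence
\[
U\longmapsto s-h\int_0^x\psi(V[U])
\]
is a contraction of the ball for small $h$. Its fixed point $U$ depends
continuously on $(s,L)$, and $u(t)=U(t/h)$ solves \eqref{eq:problem} with
$\mu_h=\mu[U]$.

Since $U-s=O(h)$ and $\int b^+=\int b^-=1$, we have
\[
\mu_h-1=\frac{\int b\,g(U)}{\int b^-g(U)}
=\ell(s)\int b\,(U-s)+o(h)
=h\,\ell(s)\int B\,\psi(V[U])+o(h).
\]
The last step is an integration by parts. Finally,
$\psi(V[U])=\psi(Lg(s)B)+O(h)$, which proves \eqref{eq:expansion}.
\end{proof}

\subsubsection{Coincidences of the shooting function}

\begin{lemma}\label{lem:two}
If $\mcN_B(s',L)-\mcN_B(s,L)$ takes both signs for $(s,s',L)\in\mcP_Y$, then
some weight \eqref{eq:short} with $\mu L<Y$ gives at least two solutions.
\end{lemma}

\begin{proof}
Join two points with opposite signs by a path in $\mcP_Y$. Apply
Lemma~\ref{lem:expansion} to the compact set of all $(s,L)$ and $(s',L)$
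that occur on the path. For small $h$, the continuous function
$\mu_h(s',L)-\mu_h(s,L)$ has opposite signs at the ends of the path, and
$\mu_hL<Y$ all along it. At a zero of this function, one weight has
solutions with $u(0)=s$ and with $u(0)=s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(ii)]
Take concave profiles on $[0,1]$ that converge to $1$ on $(0,1)$. By
dominated convergence, $\mcN_B\to\mcN$ pointwise. One of these profiles
therefore satisfies the hypothesis of Lemma~\ref{lem:two}.
\end{proof}

\subsection{The model operators}

\begin{proof}[Proof of Corollary~\ref{cor:operators}]
(i) Here $\psi(v)=v/\sqrt{1+v^2}$ is strictly increasing and $\psi(v)/v$ is
strictly decreasing. If $g$ is log-convex, then $\ell$ is nondecreasing, so
$\mcN(\cdot,y)$ is strictly increasing. If $g$ is concave, then
$\mcN(\cdot,y)=g'\,\psi(yg)/g$ is strictly decreasing. In both cases
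Theorem~\ref{thm:criterion}(i) applies with $Y=\infty$.

Suppose that $g$ has neither property, and let $B$ be the tent. Then
$W_B(k)/k\to2/3$ as $k\to0$, and $W_B(k)\to1$ as $k\to\infty$. There is a
pair $s<s'$ with $g'(s)<g'(s')$, and for it $\mcN_B(s',L)>\mcN_B(s,L)$ when
$L$ is small. There is also a pair $s<s'$ with $\ell(s)>\ell(s')$, and for
it the opposite inequality holds when $L$ is large. Lemma~\ref{lem:two}
gives a two-step weight with two solutions.

(ii) Now $\psi(v)=v/\sqrt{1-v^2}$ and $v_0=1$. Since $\psi(v)/v$ is strictly
increasing, convexity of $g$ implies $\Delta>0$. If $g'(s)>g'(s')$ for some
$s<s'$, then $\Delta(s,s',y)$ is negative for small $y$ and tends to
$+\infty$ as $y\uparrow1/g(s')$. Apply Theorem~\ref{thm:criterion}.

(iii) Put $\nu=1/(m-1)$. Both $\mcN(\cdot,y)$ and $\mcN_B(\cdot,y)$ are
positive multiples of $(g^\nu)'$. Apply Theorem~\ref{thm:criterion}(i), and
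Lemma~\ref{lem:two} with the tent.
\end{proof}

\begin{remark}
The substitution $u\mapsto-u$, $a\mapsto-a$ reduces a decreasing $g$ to an
increasing one. After reversing time, part (iii) gives uniqueness for
$g(u)=u^\gamma$, every $\gamma\notin\{0,m-1\}$ and every two-step weight.
This special case contains the uniqueness statements of
\cite[Theorems~1.1 and~1.2]{BFZ2021} and lies in the setting of
\cite{Cagnetta}.
\end{remark}

\subsection{The equation of the DEG1 challenge}

\begin{proof}[Proof of Theorem~\ref{thm:deg1}]
Let $g(s)=e^{s^p}-1$ and $x=s^p$. Differentiation gives
\[
\partial_s\log\mcN(s,y)=\ell(s)\left[\frac1{1+y^2(e^x-1)^2}-R\right],
\qquad
R=-\frac{\ell'}{\ell^2}=\frac{x-\vartheta(e^x-1)}{xe^x}.
\]
For $x\ge x_p$ we have $R\le0$, so the bracket is positive. For $0<x<x_p$,
\[
\frac1R-1=\frac{(e^x-1)(x+\vartheta)}{x-\vartheta(e^x-1)}.
\]
The bracket then has the sign of the quotient in \eqref{eq:mp} minus $y^2$.
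That quotient tends to infinity at both ends of $(0,x_p)$, so its minimum
exists and is positive. Thus $\mcN(\cdot,y)$ is strictly increasing if
$y<m_p$, and is strictly decreasing on some interval if $y>m_p$.

(i) Uniqueness follows from Theorem~\ref{thm:criterion}(i) with $Y=m_p$. By
\cite[Corollary~2.1]{BFZ2023}, the Neumann problem for \eqref{eq:deg1} has a
positive solution whenever $a$ is bounded, has negative mean, and is
positive on finitely many intervals (at least one) and nonpositive
elsewhere. This gives existence.

(ii) Fix $L\in(m_p,Y)$. The function $\mcN(\cdot,L)$ tends to $0$ at zero,
tends to infinity at infinity, and is not monotone. Hence there are
$s_1<s_2<s_3<s_4$ and a level $c>0$ such that $\mcN(s_i,L)-c$ has the signs
$-,+,-,+$. The same signs hold for $\mcN_B$ when $B$ is a concave profile on
$[0,1]$ close to $1$. By Lemma~\ref{lem:expansion} on $[s_1,s_4]\times\{L\}$,
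they also hold for $(\mu_h-1)/h$ when $h$ is small. So $\mu_h(s,L)=1+hc$ has
at least three roots $s$, and $(1+hc)L<Y$ for small $h$.

(iii) The function $f(k)=k^{-1/p}\psi(k)$ tends to $0$ at zero and at
infinity. For $\delta\in(0,1)$, let $B_\infty$ be the step function that
takes the values $\delta^j$, for $j=0,\dots,n-1$, on consecutive intervals of
lengths $\delta^{-j(1+1/p)}$. Then
\[
k^{-1/p}W_{B_\infty}(k)=\sum_{j=0}^{n-1}f(k\delta^j).
\]
Consider the points $k_i=\delta^{(1-i)/2}$ for $i=0,\dots,2n$. For odd $i$
the sum is at least $f(1)$. For even $i$ it tends to zero with $\delta$. Fix
$\delta$ so that the sum minus $f(1)/2$ alternates in sign at these points.

The function $B_\infty$ is an almost everywhere limit of profiles that are
affine on their increasing part. Choose such a profile $B$ for which
$k^{-1/p}W_B(k)-f(1)/2$ has the same alternation. Put $s_i=g^{-1}(k_i/L)$.
For both nonlinearities, $g(s)\sim s^p$ and $\ell(s)\sim p/s$ at zero.
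Therefore
\[
p^{-1}L^{-1/p}\mcN_B(s_i,L)\longrightarrow k_i^{-1/p}W_B(k_i)
\qquad(L\to\infty).
\]
For large $L$, the values $\mcN_B(s_i,L)$ thus lie alternately below and
above the level $c=pL^{1/p}f(1)/2$. As in (ii), the equation
$\mu_h(s,L)=1+hc$ has at least $2n$ roots when $h$ is small.
\end{proof}

The weights in (ii) and (iii) have integral $-hcL<0$, as the challenge
requires.

\subsection{Radial solutions}

\begin{proposition}\label{prop:radial}
Let $\Omega\subset\mathbb R^N$ be a ball or an annulus centered at the
origin, with outer radius $r_1$ and radial width $T$. Let $a\in\mcA$ be
defined on $(0,T)$, with $\norm{a^-}_{L^1(0,T)}\le Y$. If $\Delta$ has no
zero in $\mcP_Y$, then
\[
\operatorname{div}\Bigl(\phi(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Bigr)
+a(r_1-|x|)\,g(u)=0\ \text{ in }\Omega,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega,
\]
has at most one radial solution of class $C^1(\overline\Omega)$.
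\end{proposition}

\begin{proof}
Put $t=r_1-|x|$, $j(t)=(r_1-t)^{N-1}$ and $e=-j'/j\ge0$. The second equation
in \eqref{eq:system} becomes $(jv)'=j\,a\,g(u)$, that is, $v'=ag(u)+ev$.
The first form gives \eqref{eq:vsign}, and Lemma~\ref{lem:cauchy} on
$[0,T)$.

In the proof of Lemma~\ref{lem:crossing}, with $v_2>v_1\ge0$, the new terms
$e(v_2-v_1)$ and $e(v_2\psi(v_2)-v_1\psi(v_1))$ are nonnegative. After a
crossing, $v_2-v_1$ therefore stays positive and is nondecreasing beyond
$\tau$, so it cannot vanish at $T$. Hence two distinct solutions are strictly
ordered on $[0,T)$.

Equation \eqref{eq:riccati} acquires the term $ey\ge0$, which preserves
\eqref{eq:ybound}. Equation \eqref{eq:w} becomes $(jw)'=\kappa\,jw+jf$, and
the same contradiction follows.
\end{proof}

\section{Exact multiplicity for the power nonlinearity}\label{sec:power}

We first parametrize all positive solutions of \eqref{eq:power} by their
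maximal flux, using the time maps of \cite[Section~2.1]{BFZ2021}. We then
show that the curve turns in the same direction at every critical point.
This scheme is standard for autonomous problems \cite{KLO}. Here the two
time maps are coupled, and the main task is to compare the curvatures of
their level curves.

In this section $K(v)=\sqrt{1+v^2}-1$, $G(u)=u^{p+1}/(p+1)$, and
\[
\alpha=\frac p{p+1}\in\Bigl(\frac12,1\Bigr),\quad \beta=1-\alpha,\quad
\mu=\frac{a_-}{a_+},\quad \tau_+=\tau,\quad\tau_-=T-\tau.
\]
For $x\in\mathbb R$, $r\in[0,1]$ and $\zeta\in(-1,\infty)\setminus\{0\}$, set
\begin{gather*}
k=e^x,\quad \Gamma=1+k,\quad q=\sqrt{\Gamma^2-1},\quad
\gamma=\sqrt{1+q^2r^2},\quad X=\frac{\Gamma-\gamma}{k},\\
\rho=\frac1{1+\zeta X},\qquad
I(x,\zeta)=\int_0^1\rho^\alpha\dd r,\qquad
\mcT(x,\zeta)=q\,k^{-\alpha}|\zeta|^\alpha I(x,\zeta).
\end{gather*}
Note that $K(q)=k$ and that $X$ decreases from $1$ to $0$ as $r$ increases.

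\subsection{The global solution curve}

\begin{proposition}\label{prop:curve}
There are smooth functions $\Lambda:\mathbb R\to(0,\infty)$ and
$\zeta_+:\mathbb R\to(0,\mu)$ such that, with $\zeta_-=-\zeta_+/\mu$,
\begin{equation}\label{eq:curve}
\mcT(x,\zeta_\pm(x))=(p+1)^\alpha\bigl(\Lambda(x)a_\pm\bigr)^\beta\tau_\pm.
\end{equation}
The relation $K(v(\tau))=e^x$ is a bijection between the positive solutions
of \eqref{eq:power} and the roots of $\Lambda(x)=\lambda$. Moreover,
$\Lambda(x)\to\infty$ as $x\to\pm\infty$.
\end{proposition}

\begin{proof}
For a positive solution, define $x$ by $v(\tau)=q$. Write $v=qr$ on each of
the two steps, and put
\[
\zeta_\pm=\pm\frac{k}{\lambda a_\pm G(u(\tau))}.
\]
Conservation of $K(v)\pm\lambda a_\pm G(u)$ gives
$G(u)=G(u(\tau))(1+\zeta_\pm X)$. In particular, $u(T)>0$ means that
$\zeta_->-1$. Since $|v'|=\lambda a_\pm((p+1)G(u))^\alpha$, the two travel
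times equal $\tau_\pm$ exactly when
\begin{equation}\label{eq:times}
\mcT(x,\zeta_\pm)=(p+1)^\alpha(\lambda a_\pm)^\beta\tau_\pm.
\end{equation}
Conversely, a solution of \eqref{eq:times} with
$\zeta_+=-\mu\zeta_-\in(0,\mu)$ determines $u(\tau)$ and $v(\tau)$. The
trajectory through this point is a positive solution of \eqref{eq:power}.

The quotient of the two equations in \eqref{eq:times} is
\begin{equation}\label{eq:ratio}
\frac{I(x,-\zeta_+/\mu)}{I(x,\zeta_+)}=\frac{a_-\tau_-}{a_+\tau_+}>1.
\end{equation}
The left-hand side has a positive derivative in $\zeta_+$ and tends to $1$
as $\zeta_+\downarrow0$. It tends to infinity as $\zeta_+\uparrow\mu$,
because $1-X=O(r^2)$ and $2\alpha>1$. So \eqref{eq:ratio} has a unique root
$\zeta_+(x)$, which is smooth in $x$. Either equation in \eqref{eq:times}
then determines $\lambda=\Lambda(x)$.

The left-hand side of \eqref{eq:ratio} is at most
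$((1+\zeta_+)/(1-\zeta_+/\mu))^\alpha$. Hence $\zeta_+(x)$ is bounded away
from zero. Also $I(x,\zeta_+)\ge(1+\mu)^{-\alpha}$. Since $1/2<\alpha<1$, we
have $qk^{-\alpha}\to\infty$ as $x\to\pm\infty$, and the same follows for
$\Lambda$.
\end{proof}

\subsection{The level curves of the time map}

Let $\theta=\log|\zeta|$, so that $\partial_\theta=\zeta\partial_\zeta$, and
write $\av F=I^{-1}\int_0^1F\rho^\alpha\dd r$. Define
\[
\omega=\frac{1-1/\gamma}{\Gamma+1},\qquad
\xi=\frac1{\gamma(\gamma+1)},
\]
and let $\omega_1,\xi_1$ be their values at $r=1$. The function $\omega$
increases strictly in $r$ from $0$ to $\omega_1=(\Gamma+1)^{-1}-\xi_1$, and
$0<\xi\le1/2$. At fixed $r$, direct differentiation gives
\[
\partial_x\log q=\frac\Gamma{\Gamma+1},\qquad
\partial_x(\Gamma-\gamma)=(1-\omega)(\Gamma-\gamma),\qquad
\partial_xX=-\omega X.
\]
Since $\zeta X\rho=1-\rho$, it follows that
\begin{equation}\label{eq:rho}
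\rho_x=\omega\rho(1-\rho),\qquad \rho_\theta=-\rho(1-\rho),\qquad
\mcT_\theta=\alpha\av\rho\,\mcT>0.
\end{equation}
The level curves of $\mcT$ are therefore graphs $\theta=\theta(x)$. Their
first and second derivatives are
\[
d=-\mcT_x/\mcT_\theta,\qquad D=d_x+d\,d_\theta.
\]
We also set
\begin{equation}\label{eq:epsc}
\varepsilon=\alpha(1-d)-\frac\Gamma{\Gamma+1},\qquad
c=\omega_1-d-\varepsilon,\qquad Z=(\omega-d)(1-\rho).
\end{equation}
The numbers $\varepsilon$ and $c$ depend on $\zeta$ only through $d$, and
$c+d=\beta+\alpha d-\xi_1$.

\begin{lemma}\label{lem:identities}
For all $(x,\zeta)$, we have $1+\zeta-d>0$ and
\begin{align}
\varepsilon&=\alpha\av Z,\label{eq:id1}\\
-\av\rho\,d_\theta&=(1+\alpha)\av{\rho Z}-\varepsilon\av\rho,\label{eq:id2}\\
\av\xi-\beta&=\alpha d\,\av\rho,\label{eq:id3}\\
(1+\alpha)(1+\zeta)\av{\rho(1-\rho)}
&=\zeta\av\rho+\av{(\xi-\beta)(1-\rho)},\label{eq:id4}\\
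D&=-(1-d)(c+d)-\Xi,\label{eq:id5}
\end{align}
where $\Xi=\zeta c+(1+\zeta-d)\,d_\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho},
$\mcT_x/\mcT=\Gamma/(\Gamma+1)-\alpha+\alpha\av{\omega(1-\rho)}$. Inserting
this into $\mcT_x+d\,\mcT_\theta=0$ gives \eqref{eq:id1}.

Next, differentiate $\int_0^1\rho^\alpha(\alpha Z-\varepsilon)\dd r=0$ in
$\theta$. We have $Z_\theta=\rho Z-d_\theta(1-\rho)$ and
$\varepsilon_\theta=-\alpha d_\theta$. Using
$\av{\alpha Z-\varepsilon}=0$ once more, we obtain
\[
\av{\rho(\alpha Z-\varepsilon)}+\av{\rho Z}+d_\theta\av\rho=0,
\]
which is \eqref{eq:id2}.

For the next two identities, use $U=1-X$ as the variable of integration.
Then $\gamma=1+kU$, $\rho=(1+\zeta(1-U))^{-1}$, and
\[
\mcT=k^\beta|\zeta|^\alpha\int_0^1\chi\,\rho^\alpha\dd U,\qquad
\chi=\frac\gamma{\sqrt{\gamma^2-1}}.
\]
The mean $\av{\cdot}$ is taken with respect to the normalized measure
$\chi\rho^\alpha\dd U$. At fixed $U$ we have $\chi_x=U\chi_U=-\xi\chi$ and
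$\rho_x=0$. Thus $\mcT_x/\mcT=\beta-\av\xi$, which proves \eqref{eq:id3}.
The function $U\chi\rho^\alpha(1-\rho)$ vanishes at $U=0$ and at $U=1$, and
$U\rho_U=(1+\zeta)\rho^2-\rho$. Integrating its derivative gives
\[
\bigl\langle(1-\xi)(1-\rho)
+\bigl(\alpha(1-\rho)-\rho\bigr)\bigl((1+\zeta)\rho-1\bigr)\bigr\rangle=0,
\]
which rearranges to \eqref{eq:id4}.

Finally, with $v=qr$,
\[
\mcT=\int_0^q\Bigl(\frac{k(1+\zeta)}{|\zeta|}-\sgn(\zeta)K(v)\Bigr)^{-\alpha}\dd v.
\]
The operator $\partial_x+(1+\zeta)\partial_\theta$ annihilates
$k(1+\zeta)/|\zeta|$, so it acts only on the upper limit. Since
$q_x=k/\psi(q)$, we get
\begin{equation}\label{eq:transport}
(1+\zeta-d)\,\mcT_\theta=\frac{k^\beta|\zeta|^\alpha}{\psi(q)}>0.
\end{equation}
Now apply $\partial_x+d\,\partial_\theta$ to the logarithm of
\eqref{eq:transport}. Differentiating $\mcT_x+d\,\mcT_\theta=0$ in $\theta$
shows that this operator sends $\log\mcT_\theta$ to $-d_\theta$. Also
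$\partial_x\log\psi(q)=\xi_1$. Hence
\[
\frac{\zeta d-D}{1+\zeta-d}-d_\theta=\beta+\alpha d-\xi_1=c+d.
\]
Solving for $D$ gives \eqref{eq:id5}.
\end{proof}

\begin{proposition}\label{prop:curvature}
If $-1<\zeta_-<0<\zeta_+$ and $d(x,\zeta_+)=d(x,\zeta_-)$, then
$D(x,\zeta_+)<D(x,\zeta_-)$.
\end{proposition}

\begin{proof}
The numbers $d$, $\varepsilon$ and $c$ are the same at the two points. By
\eqref{eq:id5}, it suffices to prove that $\Xi<0$ at $\zeta_-$ and $\Xi>0$
at $\zeta_+$. On $0<r<1$, the function $\rho_+$ is strictly increasing and
smaller than $1$, while $\rho_-$ is strictly decreasing and larger than $1$.

\emph{The signs of $\varepsilon$, $d$ and $c$.}
Let $\bar\omega_\pm$ be the means of $\omega$ with the weights
\[
\rho_\pm^\alpha|1-\rho_\pm|=|\zeta_\pm|X\rho_\pm^{\alpha+1}.
\]
Both $\omega$ and the ratio of the first weight to the second are strictly
increasing in $r$. Hence $\bar\omega_+>\bar\omega_-$. By \eqref{eq:id1}, the
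numbers $\bar\omega_+-d$ and $d-\bar\omega_-$ both have the sign of
$\varepsilon$. Their sum is positive, so
\begin{equation}\label{eq:signs}
\varepsilon>0,\qquad 0<d<\omega_1,\qquad \alpha(1-d)>\frac12.
\end{equation}
The last inequality comes from \eqref{eq:epsc}. At $\zeta_+$, identity
\eqref{eq:id1} gives $\varepsilon<\omega_1-d$. Thus $c>0$.

\emph{The negative step.}
At $\zeta_-$, the function $Z=(d-\omega)(\rho-1)$ decreases as long as
$\omega<d$, and is nonpositive afterwards. Therefore $\alpha Z-\varepsilon$,
which has mean zero, changes sign once, from positive to negative, at some
$r_0$. Since $\rho$ decreases,
\[
\av{\rho(\alpha Z-\varepsilon)}
=\av{(\rho-\rho(r_0))(\alpha Z-\varepsilon)}\ge0.
\]
Hence $\alpha\av{\rho Z}\ge\varepsilon\av\rho>0$, and \eqref{eq:id2} gives
$d_\theta<0$. Both terms of $\Xi$ are then negative.

\emph{The positive step.}
At $\zeta=\zeta_+$, we have $\Xi>0$ at once if $d_\theta\ge0$. Otherwise,
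since $d>0$, identities \eqref{eq:id1} and \eqref{eq:id2} give
\[
\Xi\ge\zeta c+(1+\zeta)d_\theta=\zeta(\omega_1-d)-\av{ZH},\qquad
H=(1+\alpha)\frac{(1+\zeta)\rho}{\av\rho}-\alpha.
\]
We have $H>0$, because $(1+\zeta)\rho\ge1>\av\rho$. Moreover,
$Z\le(\omega_1-d)(1-\rho)$. Using \eqref{eq:id4}, we obtain
\begin{equation}\label{eq:last}
\frac{\Xi}{\omega_1-d}\ge\zeta-\av{(1-\rho)H}
=\alpha\av{1-\rho}-\frac{\av{(\xi-\beta)(1-\rho)}}{\av\rho}.
\end{equation}
Now $\av\rho-\rho\le\av\rho(1-\rho)$ and $0<\xi\le1/2$. Together with
\eqref{eq:id3}, this yields
\begin{align*}
\av{(\xi-\beta)(1-\rho)}
&=\av{\xi(\av\rho-\rho)}+(\av\xi-\beta)\av{1-\rho}\\
&\le\Bigl(\frac12+\alpha d\Bigr)\av\rho\,\av{1-\rho}.
\end{align*}
The right-hand side of \eqref{eq:last} is thus at least
$(\alpha(1-d)-\frac12)\av{1-\rho}$, which is positive by \eqref{eq:signs}.
\end{proof}

\subsection{The exact count}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
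Put $\Theta(x)=\log\zeta_+(x)$, which differs from $\log|\zeta_-(x)|$ by a
constant. Logarithmic differentiation of \eqref{eq:curve} and
\eqref{eq:rho} give, for both signs,
\[
\beta(\log\Lambda)'
=\alpha\av\rho_\pm\bigl(\Theta'-d(x,\zeta_\pm(x))\bigr).
\]
At a critical point of $\Lambda$, we therefore have
$\Theta'=d(x,\zeta_+)=d(x,\zeta_-)$. A second differentiation at that point
gives
\[
\beta(\log\Lambda)''=\alpha\av\rho_\pm\bigl(\Theta''-D(x,\zeta_\pm)\bigr).
\]
Eliminating $\Theta''$, we find
\[
\frac\beta\alpha\left(\frac1{\av\rho_+}-\frac1{\av\rho_-}\right)(\log\Lambda)''
=D(x,\zeta_-)-D(x,\zeta_+).
\]
The right-hand side is positive by Proposition~\ref{prop:curvature}, and
$\av\rho_+<1<\av\rho_-$. So every critical point of $\Lambda$ is a
nondegenerate local minimum, and there can be at most one.

Since $\Lambda\to\infty$ at both ends, it decreases strictly to a minimum
$\lambda_*>0$ and then increases strictly. The count follows from
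Proposition~\ref{prop:curve}, and the ordering from
Proposition~\ref{prop:order}.
\end{proof}

By Theorem~\ref{thm:deg1}(iii), the upper bound of two solutions fails when
the negative part of the weight may have more steps.

\end{document}
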